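\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\def\Ortho{\mathrm{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\wid}{\operatorname{width}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{The length problem for unipotent elements of index $2$ in orthogonal groups}
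\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $b$ be a non-degenerate symmetric bilinear form of dimension $n$ and Witt index $\nu\geq 2$, over an infinite field of characteristic other than $2$. The isometries $u$ such that $(u-\id)^2=0$ generate the spinorial kernel $\Omega(b)$. De Seguins Pazzis has described the products of two of them. We determine how many are needed to write every element of $\Omega(b)$.

The answer is $\lceil e/m\rceil+2$, where $m=2\lfloor \nu/2\rfloor$, and where $e$ equals $n-1$ if $n$ is odd, $n$ if $n$ is even and $\det b$ is a square, and $n-2$ otherwise. The only possible exceptions have $\nu\leq 3$ and $n\in\{6,7,8,10\}$, where one more factor may be needed. The same holds over all but finitely many finite fields of odd order.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A23, 11E57, 20G15

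\vskip 2mm
\noindent
\emph{Keywords:} Orthogonal group, Length problem, Unipotent element of index $2$, Spinor norm, Gauss decomposition

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field whose characteristic is not $2$, and let $b$ be a non-degenerate symmetric bilinear form on an $\F$-vector space $V$ of finite dimension $n$. We put $Q(x):=b(x,x)$, and we write $\nu$ for the Witt index of $b$, $H$ for a hyperbolic plane, and $\tau_x$ for the reflection along a non-isotropic vector $x$. The spinor norm $\theta:\Ortho(b)\to\F^*/(\F^*)^2$ takes $\tau_x$ to the class of $Q(x)$. Its kernel in $\SO(b)$ is denoted by $\Omega(b)$, or by $\Omega(V)$.

A \textbf{$U_2$-isometry} is an element $u=\id+a$ of $\Ortho(b)$ with $a^2=0$. In that case $u^{-1}=\id-a$, the form $(x,y)\mapsto b(x,ay)$ is alternating, $\Ker a=(\im a)^\bot$, and $\im a$ is totally isotropic of even dimension. Thus the rank of $a$ is at most
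$$m:=2\lfloor \nu/2\rfloor .$$
If $\nu\leq 1$, the identity is the only $U_2$-isometry. If $\nu\geq 2$, the $U_2$-isometries generate $\Omega(b)$. The \textbf{length} $\ell(u)$ is the least number of $U_2$-isometries whose product is $u$, and we set
$$\wid(b):=\sup\{\ell(u) : u\in\Omega(b)\}.$$
Length is invariant under conjugation in $\Ortho(b)$, and the length of an orthogonal direct sum is at most the greatest length of its summands.

In general linear groups, the products of two unipotent elements of index $2$ were described by Wang and Wu \cite{WangWu} and by Botha \cite{Botha}. De Seguins Pazzis \cite{dSP} solved the two-factor problem in symplectic and orthogonal groups. He deduced that three factors suffice in every symplectic group, but he did not treat longer products in orthogonal groups. In those groups, length problems have been studied for generators $u$ with $\rk(u-\id)\leq 2$, notably by Kn\"uppel \cite{Knuppel} for Eichler transformations and by Hahn \cite{Hahn} for commutators of reflections. We know of no earlier general determination of $\wid(b)$, even over the complex numbers. This is the purpose of the present article.

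\subsection{A review of known results}

We call a square matrix \textbf{doubled} if it is similar to $G_0\oplus G_0$ for some invertible matrix $G_0$. Spectra are taken in an algebraic closure $\overline{\F}$. We need the following two consequences of the classification in \cite{dSP}.

\begin{theo}[See {\cite[Theorems 1.10 and 1.12]{dSP}}]\label{theo:two}
\begin{enumerate}[(a)]
\item If $\ell(u)\leq 2$, then over $\overline{\F}$ the isometry $u$ has no Jordan cell of odd size for the eigenvalue $-1$, and it has an even number of cells of each size for each eigenvalue other than $1$.
\item If $G\in\GL_d(\F)$ is doubled and has no eigenvalue in common with $G^{-1}$, then the isometry $G\oplus G^{-T}$ of the hyperbolic space $\F^d\oplus\F^d$ has length at most $2$.
\end{enumerate}
\end{theo}

We use Witt's extension and cancellation theorems freely, along with the following classical facts.
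\begin{enumerate}[(F1)]
\item Every isometry is a product of at most $n$ reflections. If $u\in\SO(b)$ then $\rk(u-\id)$ is even. Unipotent isometries belong to $\Omega(b)$.
\item Every subspace of codimension less than $\nu$ contains a hyperbolic plane.
\item If $\F$ is infinite and a subspace $S$ contains a hyperbolic plane, then $S$ is spanned by its isotropic vectors, and a quadratic form on $S$ that vanishes on these vectors is a multiple of $Q_{|S}$.
\item If $n\geq 3$ and $\nu\geq 1$, only $\pm\id$ stabilize all the isotropic lines.
\item A product of two invertible alternating matrices is doubled \cite{Scharlau}.
\item If $\F$ is infinite, an element $s$ of a symplectic group is a product of $\rk(s-\id)$ transvections, unless it is a non-trivial involution, in which case one more factor suffices \cite{Dieudonne}.
\end{enumerate}

\subsection{Main results}

Set
$$e:=\begin{cases}
n & \text{if $n$ is even and $\det b$ is a square,}\\
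n-1 & \text{if $n$ is odd,}\\
n-2 & \text{if $n$ is even and $\det b$ is not a square.}
\end{cases}$$
For $\nu\geq 2$, this is the greatest dimension of $\Ker(u+\id)$ for an involution $u\in\Omega(b)$, and $e\geq 2m$.

\begin{theo}\label{theo:main}
Assume that $\F$ is infinite and that $\nu\geq 2$. Then
$$\wid(b)=\left\lceil \frac{e}{m}\right\rceil+2,$$
except possibly if $\nu\leq 3$ and $n\in\{6,7,8,10\}$. In these cases $\wid(b)$ equals either $\lceil e/m\rceil+2$ or $\lceil e/m\rceil+3$.
\end{theo}

Some exception is unavoidable: a real form of signature $(4,2)$ has width $6$ rather than $5$ (Proposition \ref{prop:example}). Here are two special cases of the theorem.

\begin{cor}
If $\F$ is algebraically closed and $n\geq 8$, then the width of $\SO_n(\F)$ is $4$ when $n\equiv 0$ or $1$ modulo $4$, and $5$ otherwise.

A real form of signature $(p,q)$ with $p\geq q\geq 4$ has width $3+\bigl\lceil \lfloor p/2\rfloor/\lfloor q/2\rfloor\bigr\rceil$.
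\end{cor}

In particular, the three-factor theorem for symplectic groups has no orthogonal counterpart. For finite fields we prove the following.

\begin{theo}\label{theo:finite}
The inequality $\wid(b)\geq\lceil e/m\rceil+2$ holds for $\nu\geq 2$ over every field of characteristic other than $2$. There is an absolute constant $q_0$ such that the conclusion of Theorem \ref{theo:main} holds over every finite field of odd order $q\geq q_0$.
\end{theo}

Two points are left open: the upper bound over the finitely many remaining fields (we do not compute $q_0$), and the choice between the two values in the exceptional cases of Theorem \ref{theo:main}.

\subsection{Structure of the article}

Section \ref{section:symbols} sets up our two constructions. The first one is a block Gauss decomposition. Prescribing its diagonal part in order to factorize an element is an idea of Sourour \cite{Sourour} and of Ellers and Gordeev \cite{EllersGordeev}. The second one is a matrix version of Wall's parametrization of isometries \cite{Wall}. The lower bound is proved in Section \ref{section:lower}, and Section \ref{section:matrices} contains two lemmas on matrices. The upper bound is proved in Section \ref{section:large} for $\nu\geq 4$ and in Section \ref{section:small} for $\nu\leq 3$. Finite fields are treated in Section \ref{section:finite}.

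\section{Symbols and Wall pairs}\label{section:symbols}

\subsection{The symbol of an isometry in a frame}

A \textbf{frame} of rank $d$ is a pair $(L,L')$ of totally isotropic $d$-dimensional subspaces that are in duality under $b$. We put $W:=(L+L')^\bot$, and we identify $L$ and $L'$ with $\F^d$ through dual bases. For $A\in\GL_d(\F)$ and $g\in\Ortho(W)$, let $h(A,g)$ be the isometry that acts as $A$ on $L$, as $g$ on $W$, and as $A^{-T}$ on $L'$.

Let $N^+$ be the group of isometries that induce the identity on $L$ and on $L^\bot/L$, and define $N^-$ likewise from $L'$. These groups are unipotent and are normalized by the $h(A,g)$. The stabilizer of $L$ is the union of the cosets $h(A,g)N^+$, and $N^-$ acts transitively on the totally isotropic subspaces that are in duality with $L'$. This justifies the next definition.

\begin{Def}
The frame is \textbf{adapted} to $u\in\Ortho(b)$ if $uL$ is in duality with $L'$. Then $u\in N^-h(A,g)N^+$ for a unique pair $(A,g)$, called the \textbf{symbol} of $u$.
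\end{Def}

The symbol is characterized as follows, for $l\in L$, $l'\in L'$ and $x,x'\in W$:
\begin{equation}\label{eq:symbol}
b(l',Al)=b(l',ul),\qquad\quad gx=x'\iff u(x+L)\cap(x'+L')\neq\emptyset .
\end{equation}
The frame is adapted exactly when the first formula defines an invertible $A$. Since $h(A,\id)$ has determinant $1$ and spinor norm $\det A$, we have
\begin{equation}\label{eq:spinor}
\det u=\det g,\qquad \theta(u)=\det(A)\,\theta(g).
\end{equation}
Symbols are transitive: if a frame $(L_1,L_1')$ of $W$ is adapted to $g$ with symbol $(A_1,g_1)$, then $(L+L_1,L'+L_1')$ is adapted to $u$, and the second component of the new symbol is $g_1$.

\begin{lemma}\label{lemma:adapted}
Every $u\in\SO(b)$ has an adapted frame of each rank $d\leq\nu$.
\end{lemma}

\begin{proof}
By transitivity it suffices to treat $d=1$. Take isotropic vectors $l,f$ with $b(l,f)=1$. If $n=2$ then $u$ stabilizes $\F l$ and we are done. Otherwise, consider the isotropic vector $l':=f+z-\frac12Q(z)l$ for $z\in\{l,f\}^\bot$. The scalar $b(l',ul)$ is a non-zero polynomial in $z$ of degree at most $2$. As $|\F|\geq 3$, it takes a non-zero value.
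\end{proof}

\begin{lemma}\label{lemma:scalar}
Let $u\in\Omega(b)$, and let $d$ be even with $2\leq d\leq\lceil m/3\rceil$. Then, in some frame of rank $d$, the symbol of $u$ is $(\lambda I_d,g)$ with $\lambda\in\F^*$ and $g\in\Omega(W)$.
\end{lemma}

\begin{proof}
Take an adapted frame $(L,L')$ of rank $m$, with symbol $(A,\cdot)$, and split $L$ into cyclic subspaces according to the invariant factors of $A$. The summands of dimension $1$ share the same eigenvalue $\lambda$; if there is none, put $\lambda:=1$. Select a generator in each of them. In each summand of dimension $j\geq 2$, with generator $x$, select the vectors $A^{2i}x$ for $0\leq i<\lfloor j/2\rfloor$.

This gives at least $m/3$ vectors $l_i$, which together with the non-zero vectors among the $(A-\lambda I)l_i$ form a linearly independent family. Hence there are $l_i'\in L'$ with $b(l_i',l_j)=\delta_{ij}$ and $b(l_i',ul_j)=\lambda\delta_{ij}$. Keep $d$ of these pairs, and use \eqref{eq:symbol} and \eqref{eq:spinor}.
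\end{proof}

\subsection{The sandwich lemma}

Fix a frame of even rank $d$. We say that $G\in\GL_d(\F)$ is \textbf{admissible} for $v\in\Ortho(W)$ if $G$ is doubled and the spectra of $G$, $G^{-1}$ and $v$ are pairwise disjoint.

\begin{lemma}\label{lemma:coset}
If $\ell(v)\leq 2$ and $G$ is admissible for $v$, then every element of $N^+h(G,v)$ or of $N^-h(G,v)$ has length at most $2$.
\end{lemma}

\begin{proof}
By symmetry we may consider $u\in N^+h(G,v)$. It induces $G$, $v$ and $G^{-T}$ on $L$, $L^\bot/L$ and $V/L^\bot$. Their spectra are disjoint, so $V=L\oplus W_1\oplus L_1$ with corresponding $u$-stable summands. Generalized eigenspaces for eigenvalues $\lambda,\mu$ are orthogonal unless $\lambda\mu=1$. Hence $(L,L_1)$ is a frame, $W_1=(L+L_1)^\bot$, and $u$ is conjugate to $h(G,v)$. Apply Theorem \ref{theo:two}(b).
\end{proof}

\begin{lemma}[Sandwich lemma]\label{lemma:sandwich}
Let $u$ and $c$ have symbols $(G_1A_0G_2,v_1g_0v_2)$ and $(A_0,g_0)$, where $\ell(v_i)\leq 2$ and $G_i$ is admissible for $v_i$ for $i=1,2$. Then $\ell(u)\leq\ell(c)+4$.

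If $\F$ is infinite, it is enough that $G_1$ and $G_2$ be doubled instead of admissible.
\end{lemma}

\begin{proof}
Write $u=\xi^-h(G_1A_0G_2,v_1g_0v_2)\xi^+$ and $c=\eta^-h(A_0,g_0)\eta^+$, with $\xi^\pm,\eta^\pm\in N^\pm$. Then
$$u=\bigl[\xi^-h(G_1,v_1)(\eta^-)^{-1}\bigr]\;c\;\bigl[(\eta^+)^{-1}h(G_2,v_2)\xi^+\bigr],$$
and Lemma \ref{lemma:coset} applies to both brackets. For the last statement, replace $(G_1,G_2)$ with $(\mu G_1,\mu^{-1}G_2)$. Admissibility fails for only finitely many $\mu\in\F^*$.
\end{proof}

Denote by $\Sigma_r$ the set of symbols of those isometries of length at most $r$ to which the frame is adapted. It is stable under replacing the first component with a similar matrix. Moreover,
\begin{equation}\label{eq:Sigma}
\Sigma_r\,\Sigma_s\subset\Sigma_{r+s}.
\end{equation}
Indeed, let $c_1=\xi^-h(A,g)\xi^+$, and let $c_2$ have symbol $(A',g')$. Then $c_1\,(\xi^+)^{-1}c_2\,\xi^+=\xi^-h(A,g)\,c_2\,\xi^+$ has symbol $(AA',gg')$.

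\begin{cor}\label{cor:sandwich}
Assume that $\F$ is infinite, and let $u$ have symbol $(A,g)$.
\begin{enumerate}[(a)]
\item If $(A_0,g)\in\Sigma_r$ and $AA_0^{-1}$ is a product of two doubled matrices, then $\ell(u)\leq r+4$.
\item If $A$ is scalar, then $\ell(u)\leq\max(4,\ell(g))$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), write $A=G_1G_2A_0=G_1A_0(A_0^{-1}G_2A_0)$ and take $v_1=v_2=\id$. For (b), let $k:=\max(4,\ell(g))$. Write $g=v_1g_0v_2$ with $\ell(v_i)\leq 2$ and $\ell(g_0)\leq k-4$, and take $c=h(I,g_0)$.
\end{proof}

\subsection{Wall pairs}

For a linear map $Y:\F^k\to V$, define $Y^\star:V\to\F^k$ by $\zeta^TY^\star x=b(Y\zeta,x)$. A \textbf{Wall pair} of size $k$ in $V$ is a pair $(Y,X)$ with $X\in\GL_k(\F)$ and $X+X^T=Y^\star Y$. For such a pair,
$$\rho(Y,X):=\id-YX^{-1}Y^\star$$
is an isometry. Conversely, every isometry $u$ has this form with $Y$ injective and $k=\rk(u-\id)$. For instance, $\tau_y=\rho(y,\frac12Q(y))$. If $X$ is alternating, then $Y^\star Y=0$ and $\rho(Y,X)$ is a $U_2$-isometry. Inverting a block-triangular matrix gives
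\begin{equation}\label{eq:product}
\rho(Y,X)\,\rho(Y',X')=\rho\left(\begin{bmatrix}Y&Y'\end{bmatrix},\begin{bmatrix}X&Y^\star Y'\\0&X'\end{bmatrix}\right).
\end{equation}

\begin{lemma}\label{lemma:lift}
Fix a frame of rank $d$. Let $(Y_0,X_0)$ be a Wall pair of size $k\leq d$ in $W$, and let $X\in\GL_k(\F)$. Then there is a Wall pair $(Y,X)$ in $V$, with $Y$ injective, such that $\rho(Y,X)$ has symbol $\bigl(X^{-1}X_0\oplus I_{d-k},\,\rho(Y_0,X_0)\bigr)$.
\end{lemma}

\begin{proof}
Define $Y_1:\F^k\to L$ and $Y_2:\F^k\to L'$ by the matrices $\left[\begin{smallmatrix}I_k\\0\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}(X-X_0)^T\\0\end{smallmatrix}\right]$, and put $Y:=Y_1+Y_0+Y_2$. Since $Y_2^TY_1=X-X_0$, we have $Y^\star Y=X+X^T$. By \eqref{eq:symbol}, the first component of the symbol is $I_d-Y_1X^{-1}Y_2^T=X^{-1}X_0\oplus I_{d-k}$.

Let $x\in W$ and $\zeta:=X_0^{-1}Y_0^\star x$. Then $Y^\star(x+Y_1\zeta)=X\zeta$. So $\rho(Y,X)$ takes $x+Y_1\zeta$ to $x-Y_0\zeta-Y_2\zeta$, which lies in $\rho(Y_0,X_0)x+L'$.
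\end{proof}

Taking $k=d$ and $X$ alternating, and using \eqref{eq:product}, we obtain:

\begin{cor}\label{cor:Sigma1}
Fix a frame of even rank $d$, and let $g$ be a product of $d$ reflections of $W$. Then there is an upper-triangular matrix $X_g\in\GL_d(\F)$ such that $(D^{-1}X_g,g)\in\Sigma_1$ for every alternating $D\in\GL_d(\F)$.
\end{cor}

We close this section with a parity lemma.

\begin{lemma}\label{lemma:parity}
Let $u\in\SO(b)$, and let $f$ be isotropic with $b(f,uf)\neq 0$. Put $K:=\{f,u^{-1}f\}^\bot$. Then there is $u'\in\Ortho(K)$, of determinant $-1$, such that $uy\in u'y+\F f$ for all $y\in K$. In particular, $b(f,uy)=0$ and $b(y,uy)=b(y,u'y)$ for $y\in K$.
\end{lemma}

\begin{proof}
The space $K$ is non-degenerate and $f^\bot=K\oplus\F f$. The reflection $\tau:=\tau_{uf-f}$ takes $uf$ to $f$ and fixes $uK=\{uf,f\}^\bot$ pointwise. So $\tau u$ acts trivially on $\F f$ and on $V/f^\bot$. The isometry $u'$ that it induces on $f^\bot/\F f\simeq K$ has determinant $\det(\tau u)=-1$.
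\end{proof}

\section{Lower bounds}\label{section:lower}

In this section $\F$ is any field of characteristic other than $2$.

\subsection{Three factors never suffice}

\begin{prop}\label{prop:three}
Let $R$ be a non-degenerate plane, and let $u$ act as $-\id$ on $R$ and as $\id$ on $R^\bot$. Then $u$ is not a product of three $U_2$-isometries.
\end{prop}

\begin{proof}
We may assume that $\F$ is algebraically closed. Let $\id+a$ be a $U_2$-isometry and $v:=u(\id+a)$. We must show that $\ell(v)>2$. The space $U:=R+aR$ is stable under $u$ and $a$, and $v$ is unipotent on $V/U$. Take an isotropic basis $(x,y)$ of $R$ with $b(x,y)=1$, and put $\beta:=b(y,ax)$. The orthogonal projections of $ax$ and $ay$ on $R$ are $\beta x$ and $-\beta y$.

If $\beta=0$, then $v$ fixes $aR$ pointwise, and $x-\frac12ax$ and $y-\frac12ay$ are eigenvectors for $-1$. So $v$ has two cells of size $1$ for $-1$.

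If $\beta\neq 0$, then $vx=-(1+2\beta)x+ax$ and $v(ax)=-2\beta x+ax$. Hence $v$ is cyclic on the plane $\Vect(x,ax)$, with characteristic polynomial $t^2+2\beta t-1$. Likewise it is cyclic on $\Vect(y,ay)$, with polynomial $t^2-2\beta t-1$. These polynomials are coprime and do not vanish at $1$, so $v$ has a single cell for each of their roots.

In both cases, Theorem \ref{theo:two}(a) gives $\ell(v)>2$.
\end{proof}

\subsection{Involutions with a large negative eigenspace}

\begin{prop}\label{prop:involution}
Let $u=u_1\cdots u_k$ be a product of $k\geq 4$ $U_2$-isometries, with $u^2=\id$. Then $\dim\Ker(u+\id)\leq(k-2)m$.
\end{prop}

\begin{proof}
Take a counterexample with $n$ minimal; we make no assumption on $\nu$. Put $E:=\Ker(u+\id)$. Its dimension is even, so $\dim E\geq(k-2)m+2$. Write $u_i=\id+a_i$, and set
$$L_i:=\im a_i,\qquad M:=L_3+\cdots+L_k,\qquad T:=E\cap M^\bot,\qquad t:=\dim T.$$

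\noindent\textbf{Step 1: A dimension count.}
Each $x\in T$ is fixed by $u_3,\dots,u_k$. Hence $u_2x=-u_1^{-1}x$, that is,
\begin{equation}\label{eq:T}
2x=a_1x-a_2x.
\end{equation}
It follows that $b(x,x)=0$. So $T+L_i$ is totally isotropic for each $i\geq 3$, and $\dim(T+M)\leq t+(k-2)(\nu-t)$. Besides,
$$\dim E=t+\dim M-\dim(M\cap E^\bot).$$
As $\dim M\leq(k-2)m$, we get $t\geq 2$. We also get
$$(k-2)m+2\leq\dim E\leq t+\dim(T+M)\leq(k-2)\nu-(k-4)t.$$
This forces $\nu=m+1$, and then $(k-4)(t-1)\leq 0$. So $k=4$ and all these inequalities are equalities. Therefore $\nu$ is odd and
$$\dim E=2\nu,\qquad M\cap E^\bot=\{0\},\qquad T\subset M,\qquad (T+L_3)\cap(T+L_4)=T.$$

\noindent\textbf{Step 2: The space $S:=T+a_2T$ lies in $E$ and is stable under every $u_i$.}
Let $x\in T$ and $x':=a_2x$. By \eqref{eq:T}, we have $a_1x=2x+x'$ and $a_1x'=-4x-2x'$. So $S$ is stable under $u_1$ and $u_2$, and $(u_1u_2)^{-1}x'=4x-x'$. Put $w:=u_3u_4$. Since $u=u^{-1}$ and $wx=x$,
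$$ux'+x'=4x+(x'-w^{-1}x').$$
The left-hand side is in $E^\bot$ and the right-hand side is in $M$, so both vanish. Hence $x'\in E$, and
$$a_3x'+a_4(x'-a_3x')=x'-w^{-1}x'\in T.$$
Thus $a_3x'\in L_3\cap(T+L_4)\subset T$. Then $a_4a_3x'=0$, and $a_4x'\in T$ too.

\vskip 2mm
\noindent\textbf{Step 3: Descent.}
Assume that $S_0:=S\cap S^\bot$ is non-zero. On $S_0$, the map $u=-\id$ is a product of unipotent maps, so $s:=\dim S_0$ is even. We then pass to $S_0^\bot/S_0$.

Assume that $S_0=\{0\}$. Then $S$ is non-degenerate, has dimension at most $2t$, and contains the totally isotropic space $T$. So $S$ is hyperbolic of dimension $2t$. The restriction of $a_2$ to $S$ has rank $t$, so $s:=t$ is even. We then pass to $S^\bot$.

In both cases, the $u_i$ induce $U_2$-isometries of a smaller space, whose Witt index $\nu-s$ is odd. Their product is an involution whose eigenspace for $-1$ has dimension $2(\nu-s)$. This is a smaller counterexample, a contradiction.
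\end{proof}

Now let $\nu\geq 2$. The isometry that acts as $-\id$ on a non-degenerate subspace $E$ and as $\id$ on $E^\bot$ lies in $\Omega(b)$ if and only if $E$ has even dimension and square determinant. Every non-degenerate form of dimension at most $2$ embeds in $H^2$. So there is such an $E$ of dimension $2$, and there is one of dimension $e$: take $V$, or the orthogonal of a subspace $\langle\det b\rangle$ or $\langle1,\det b\rangle$. Proposition \ref{prop:three} gives $\wid(b)\geq 4$, and Proposition \ref{prop:involution} then gives
\begin{equation}\label{eq:lower}
\wid(b)\geq\lceil e/m\rceil+2.
\end{equation}

\section{Two lemmas on matrices}\label{section:matrices}

\emph{In Sections \ref{section:matrices} to \ref{section:small}, the field $\F$ is infinite.} We put $J:=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$.

The first lemma is close to results of Laffey \cite{Laffey} and Ye \cite{Ye} on products of alternating matrices. We prove the version that we need.

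\begin{lemma}\label{lemma:five}
Let $d\geq 4$ be even, and let $Y\in\GL_d(\F)$ have square determinant. Then there is an alternating $D\in\GL_d(\F)$ such that $YD$ is a product of two doubled matrices.
\end{lemma}

\begin{proof}
\textbf{The case $d=4$.} The Pfaffian is a non-degenerate quadratic form on the $6$-dimensional space of alternating matrices. This space has a linear isometry $S\mapsto S^*$, of determinant $-1$, such that $SS^*=\Pf(S)I_4$; up to sign, it exchanges the entries with complementary indices. Write $\det Y=\delta^2$. Then $\phi:S\mapsto\delta^{-1}YS^*Y^T$ is an isometry of determinant $-1$. By (F1), $\phi=\tau_{D_1}\cdots\tau_{D_5}$ for invertible alternating matrices $D_i$.

Polarizing $SS^*=\Pf(S)I_4$ gives $\tau_{D_i}(S)=\Pf(D_i)^{-1}D_iS^*D_i^T$. For invertible $S$, it follows that $YS^{-1}Y^T$ is proportional to $ZS^{-1}Z^T$, where $Z:=D_1D_2^{-1}D_3D_4^{-1}D_5$. So the linear map $S\mapsto(Z^{-1}Y)S(Z^{-1}Y)^T$ has a Zariski-dense set of eigenvectors, and hence is a homothety. Then $Z^{-1}Y$ stabilizes every plane, so it is scalar. By (F5), the matrix $D:=D_5^{-1}$ is suitable.

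\vskip 2mm
\noindent\textbf{The case $d\geq 6$.} We use induction. The statement is invariant under congruence of $Y$, because $(P^TYP)(P^{-1}DP^{-T})$ is similar to $YD$. Split $Y$ into blocks $Y_{ij}$ along $d=2+(d-2)$. A congruence can replace $Y_{12}$ with $Y_{12}+Y_{11}C$ for any $C$, so we may assume that $\rk Y_{12}=2$.

Choose $K$ such that $(Y_{11}+Y_{12}K)J=I_2$, and put $P:=\left[\begin{smallmatrix}I&0\\K&I\end{smallmatrix}\right]$. The upper-left block of $YP(J\oplus I)$ is $I_2$. Its Schur complement $Y'$ satisfies $\det Y'=\det Y$. By induction, $Y'D'=G_1G_2$ with $D'$ alternating and $G_1,G_2$ doubled. For $D:=P(J\oplus D')P^T$ and any $\mu\in\F^*$,
$$YD=\begin{bmatrix}I&0\\ *&I\end{bmatrix}\begin{bmatrix}I_2&0\\0&Y'D'\end{bmatrix}\begin{bmatrix}I&*\\0&I\end{bmatrix}
=\begin{bmatrix}\mu I_2&0\\ *&G_1\end{bmatrix}\begin{bmatrix}\mu^{-1}I_2&*\\0&G_2\end{bmatrix}.$$
Both factors are doubled if $\mu$ is not an eigenvalue of $G_1$ or of $G_2^{-1}$.
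\end{proof}

The second lemma belongs to the folklore around Sourour's theorem. We write $[B]$ for the similarity class of $B$, and we call $A\in\GL_2(\F)$ \textbf{split} if it has two distinct eigenvalues in $\F$.

\begin{lemma}\label{lemma:GL2}
Let $B_1,\dots,B_j\in\GL_2(\F)$ be non-scalar, and let $\det A=\prod_i\det B_i$.
\begin{enumerate}[(a)]
\item We have $A\in[B_1]\cdots[B_j]$ if $j\geq 2$ and $A$ is split, if $j\geq 3$ and $A$ is non-scalar, and if $j\geq 4$.
\item If $j\geq 2$ or $A$ is non-scalar, then $A\in U[B_1]\cdots[B_j]$ for some unipotent $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t_i$ and $d_i$ be the trace and determinant of $B_i$. The case $j=2$ follows from
$$\begin{bmatrix}t_1&-d_1\\1&0\end{bmatrix}\begin{bmatrix}0&y\\-d_2/y&t_2\end{bmatrix}=\begin{bmatrix}d_1d_2/y&*\\0&y\end{bmatrix}.$$
If $j=3$ and $A$ is non-scalar, any split matrix of determinant $d_1d_2$ lies in both $[B_1][B_2]$ and $[A][B_3^{-1}]$, which gives the result. If $j\geq 4$, choose $B\in[B_j]$ such that $AB^{-1}$ is non-scalar, and use induction.

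(b) The same choice of $B$ reduces us to the case where $j=1$ and $A$ is non-scalar. The companion matrices of $A$ and $B_1$ have the same first column and the same determinant, so their quotient is unipotent.
\end{proof}

\section{Forms of Witt index at least $4$}\label{section:large}

\subsection{Dimensions $2m$ and $2m+1$}

\begin{prop}\label{prop:split}
If $m\geq 2$ and $n\in\{2m,2m+1\}$, then $\wid(b)\leq 4$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:scalar} with $d=2$ and Corollary \ref{cor:sandwich}(b), induction reduces us to $m=2$.

If $n=4$, we may take $V=\Mat_2(\F)$ with the determinant as quadratic form. Then $\Omega(b)$ consists of the maps $X\mapsto S_1XS_2$ with $S_1,S_2\in\SL_2(\F)$, and multiplication on one side by a transvection is a $U_2$-isometry. By (F6), two transvections suffice for each $S_i\neq-I_2$, and three suffice for $-I_2$. If some $S_i$ equals $-I_2$, we change both signs. So four factors always suffice.

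If $n=5$, the action on the exterior square of $\F^4$ identifies $\Omega(b)$ with $\Sp_4(\F)/\{\pm I_4\}$, and transvections act as $U_2$-isometries. By (F6), every element of $\Sp_4(\F)$ other than $-I_4$ is a product of at most four transvections.
\end{proof}

\subsection{Creating a fixed vector}

The next lemma gives a frame $(\F l,\F l')$ in which the second component of the symbol fixes a vector of prescribed value.

\begin{lemma}\label{lemma:fixed}
Assume that $\nu\geq 2$. Let $u\in\SO(b)$ be neither $-\id$ nor a $U_2$-isometry. Let $\alpha\in\F^*$, and let $\mathcal R$ be a finite set of non-zero subspaces of codimension at least $2$. Then there are isotropic vectors $l,l'$ and a vector $x\in\{l,l'\}^\bot$ such that
$$Q(x)=\alpha,\qquad b(l',l)\neq0,\qquad b(l',ul)\neq0,\qquad u(x+l)=x+l',$$
and such that $x$ and $l$ are linearly independent modulo each $R\in\mathcal R$.
\end{lemma}

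\begin{proof}
Put $\chi(x,y):=b(x,uy-y)$. We consider the pairs $(f,y)$ with $f\neq0$ isotropic and $y\in f^\bot$. We first check that each of the following conditions holds for at least one pair.
\begin{enumerate}[(i)]
\item $\chi(f,y)\neq0$. Otherwise $u^{-1}f\in\F f$ for all isotropic $f$, contrary to (F4).
\item $\chi(y,y)\neq0$. Indeed $u+u^{-1}\neq2\id$, and every $y$ occurs in a pair by (F2).
\item $\Delta:=\chi(y,y)\chi(f,f)-\chi(y,f)\chi(f,y)\neq0$. Assume that $\chi(f,f)\neq0$ for some isotropic $f$. The isometry $u'$ of Lemma \ref{lemma:parity} is not unipotent, so some $y\in K$ has $\chi(y,y)\neq0$, while $\chi(f,y)=0$. If there is no such $f$, then by (F3) the form $z\mapsto\chi(z,z)$ is a multiple of $Q$. In that case $\Delta=\chi(f,y)^2$ for all pairs, and we use (i).
\item $f$ and $y$ are independent modulo a given $R\in\mathcal R$. By (F3), there is an isotropic $f$ outside $R\cup R^\bot$. Then $f^\bot\not\subset R+\F f$, since an inclusion would be an equality and would give $f\in R^\bot$.
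\end{enumerate}
These conditions are Zariski-open and unaffected by rescaling $y$. Non-isotropic vectors are dense in $f^\bot$, so each condition holds over $\overline{\F}$ for some pair with $Q(y)=\alpha$. The pairs with $Q(y)=\alpha$ form a single orbit of the connected algebraic group $\SO(b)$, and this orbit has an $\F$-point because $\nu\geq2$. The $\F$-points of $\SO(b)$ are Zariski-dense, by the Cayley parametrization. Hence some pair over $\F$ satisfies $Q(y)=\alpha$ and all the conditions at once.

Let $l$ be the multiple of $f$ such that $\chi(l,y)=\chi(y,y)$, and rescale $f$ so that $f=l$. Put $x:=y-l$ and $l':=l+uy-y$. Then $Q(x)=\alpha$, $b(x,l)=0$ and $u(x+l)=x+l'$. Since $Q(uy-y)=-2\chi(y,y)$, we find
$$Q(l')=2\chi(l,y)-2\chi(y,y)=0,\qquad b(x,l')=\chi(y,y)-\chi(l,y)=0.$$
Finally, $b(l',l)=\chi(l,y)\neq0$ and
$$b(l',ul)=-b(x,ul)=\chi(l,l)-\chi(y,l)=\Delta/\chi(y,y)\neq0.\qedhere$$
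\end{proof}

\subsection{Dimension $2m+2$}

\begin{prop}\label{prop:2m+2}
If $m\geq4$ and $n=2m+2$, then every $u\in\Omega(b)$ other than $-\id$ has length at most $4$.
\end{prop}

\begin{proof}
Write $b\simeq H^m\bot\langle\alpha,\alpha'\rangle$. We may assume that $u$ is not a $U_2$-isometry. By (F1), the ranks of $u-\id$ and $u+\id$ are even.

\vskip 2mm
\noindent\textbf{Case 1: $\rk(u-\id)=2$.}
By (F2), $u$ fixes a vector $x$ with $Q(x)=\alpha$. Apply Proposition \ref{prop:split} in $x^\bot\simeq H^m\bot\langle\alpha'\rangle$.

\vskip 2mm
\noindent\textbf{Case 2: $\rk(u+\id)=2$.}
Write $-u=\rho(Y',X)$, with $Y'$ injective and $X\in\GL_2(\F)$. Fix a frame of rank $m$ and an isomorphism $Y_0:\F^2\to W$. With $X_0:=\frac12Y_0^\star Y_0$, we have $\rho(Y_0,X_0)=-\id_W$. Lemma \ref{lemma:lift} provides an injective $Y$ with $Y^\star Y=X+X^T=(Y')^\star Y'$. By Witt's theorem, $\rho(Y,X)$ is conjugate to $-u$. So a conjugate of $u$ has symbol
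$$\bigl(-(B\oplus I_{m-2}),\id\bigr),\qquad\text{where } B:=X^{-1}X_0.$$
By \eqref{eq:spinor}, $\det B$ is a square. Changing $Y_0$ multiplies it by an arbitrary non-zero square, so we may assume that $\det B=1$.

The equation $\tr((B-I_2)G)=0$ defines a subspace of $\Mat_2(\F)$ of dimension at least $3$. A generic $G$ in it is invertible, and neither $G$ nor $BG$ is scalar. Then $BG$ is similar to $G$, and
$$B\oplus I_{m-2}=(BG\oplus G\oplus I_{m-4})\,(G^{-1}\oplus G^{-1}\oplus I_{m-4})$$
is a product of two doubled matrices. Apply Corollary \ref{cor:sandwich}(a) with $r=0$.

\vskip 2mm
\noindent\textbf{Case 3: $\rk(u-\id)\geq4$ and $\rk(u+\id)\geq4$.}
The eigenspaces for eigenvalues other than $\pm1$ are totally isotropic. Hence $R_\mu:=\im(u-\mu\id)$ has dimension at least $4$ for every $\mu\in\F$. Apply Lemma \ref{lemma:fixed} to $\alpha$ and to the spaces $R_\mu$ of codimension at least $2$. Put $y:=x+l$, $\lambda:=b(l',ul)/b(l',l)$, and
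$$\Pi:=\Vect(x,l),\qquad Z:=\Vect(x,l,l'),\qquad S_1:=Z+\F ul,\qquad S_2:=Z+\F u^{-1}l'.$$
Note that $Z=\Pi+\F uy$, that $S_1=\Pi+u\Pi$, and that $Z^\bot\simeq H^{m-1}\bot\langle\alpha'\rangle$.

\emph{We claim that some isotropic $p\in S_2^\bot$ lies outside $S_1+\F(up-\lambda p)$.} Assume the contrary. Let $\varphi,\psi$ be linear forms that vanish on $S_1$. The quadratic form $p\mapsto\varphi(p)\psi(up)-\psi(p)\varphi(up)$ has rank at most $4$, and it vanishes on the isotropic vectors of $S_2^\bot$. But $S_2^\bot$ has codimension at most $1$ in $Z^\bot$, so it contains a hyperbolic plane and $Q$ has rank at least $5$ on it. By (F3), our quadratic form vanishes on $S_2^\bot$. Hence $p$ and $up$ are dependent modulo $S_1$ for all $p\in S_2^\bot$. Since the projection $S_2^\bot\to V/S_1$ has rank at least $2$, there is a single scalar $\mu$ such that
$$(u-\mu\id)\,S_2^\bot\subset S_1.$$
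So $\rk(u-\mu\id)\leq8\leq n-2$, and in particular $\mu\neq0$. The space $R':=\Ker(u-\mu\id)^\bot$ equals $R_{1/\mu}$, and it has the same dimension as $R_\mu$. By our choice of $x$ and $l$, we have $\Pi\cap R_\mu=\Pi\cap R'=\{0\}$.

From $S_1=\Pi+(u-\mu\id)\Pi$ we get $S_1\cap R_\mu=(u-\mu\id)\Pi$. Therefore $S_2^\bot\subset\Pi+\Ker(u-\mu\id)$, that is, $\Pi^\bot\cap R'\subset S_2$. The space $S_2\cap R'$ also contains $uy-\mu^{-1}y$, which is outside $\Pi^\bot$ because $b(l,uy)=b(l,l')\neq0$. Hence $\dim(S_2\cap R')\geq\dim R'-2+1\geq3$. This is impossible, since $S_2$ has dimension at most $4$ and contains the plane $\Pi$, which meets $R'$ trivially. The claim is proved.

Take $p$ as in the claim. The space $\bigl(S_1+\F(up-\lambda p)\bigr)^\bot$ has codimension at most $2$ in $Z^\bot$, whose Witt index is at least $3$. By (F2) and (F3), it contains an isotropic $p'$ with $b(p',p)=1$. We have $b(l',up)=b(p',ul)=0$ and $b(p',up)=\lambda$. So, in the frame $\bigl(\Vect(l,p),\Vect(l',p')\bigr)$, the symbol of $u$ is $(\lambda I_2,g)$ with $g\in\Omega(W)$. Moreover $gx=x$ by \eqref{eq:symbol}. Proposition \ref{prop:split}, applied in $W\cap x^\bot\simeq H^{m-2}\bot\langle\alpha'\rangle$, gives $\ell(g)\leq4$. We conclude by Corollary \ref{cor:sandwich}(b).
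\end{proof}

\subsection{Proof of Theorem \ref{theo:main} for $\nu\geq4$}

By \eqref{eq:lower}, only the upper bound remains. If $e=2m$, then either $n\leq2m+1$, or $n=2m+2$ and $-\id\notin\Omega(b)$. Propositions \ref{prop:split} and \ref{prop:2m+2} settle this case.

Assume that $r:=\lceil e/m\rceil-2\geq1$, and let $u\in\Omega(b)$ not be a $U_2$-isometry. We first find a frame of rank $m$ in which $u$ has a symbol $(A,g)$ with $g$ a product of at most $e-2m$ reflections.

If $e\geq n-1$, any adapted frame will do, by (F1) and because $g\in\SO(W)$. If $e=n-2$, then $u\neq-\id$. Choose $\alpha\in\F^*$ such that $H^m\bot\langle\alpha\rangle$ is a subform of $b$, and take $x,l,l'$ from Lemma \ref{lemma:fixed}. In the frame $(\F l,\F l')$, the second component of the symbol fixes $x$. Apply Lemma \ref{lemma:adapted} to its restriction to $\{x,l,l'\}^\bot$, a space of Witt index at least $m-1$. By transitivity we obtain a frame of rank $m$ with $gx=x$. Then $g$ is a product of an even number of reflections that is less than $n-2m$, as required.

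Inserting squares of reflections, write $g=g_1\cdots g_r$, where each $g_i$ is a product of $m$ reflections. By Corollary \ref{cor:Sigma1} and \eqref{eq:Sigma}, there is $Z\in\GL_m(\F)$ such that $(D^{-1}Z,g)\in\Sigma_r$ for every invertible alternating $D$. By \eqref{eq:spinor}, both $\det A$ and $\det Z$ represent $\theta(g)$. So Lemma \ref{lemma:five} gives a $D$ such that $AZ^{-1}D$ is a product of two doubled matrices. By Corollary \ref{cor:sandwich}(a),
$$\ell(u)\leq r+4=\lceil e/m\rceil+2.$$

\section{Forms of Witt index $2$ or $3$}\label{section:small}

Now $m=2$. By Proposition \ref{prop:split} we may assume that $n\geq6$. We put $j:=\lfloor n/2\rfloor-2\geq1$. The number $e/2+2$ equals $j+3$ if $e=n-2$, and $j+4$ otherwise. All frames have rank $2$.

\subsection{Two upper bounds}

\begin{lemma}\label{lemma:rank2}
Let $A\in\GL_2(\F)$ and $g\in\SO(W)$ satisfy $\det(A)\,\theta(g)=1$. Then $(A,g)\in\Sigma_{j+1}$. Moreover $(A,g)\in\Sigma_j$ if $j\geq4$, or if $j\geq2$ and $A$ is split.
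\end{lemma}

\begin{proof}
Write $g=g_1\cdots g_j$, where each $g_i$ is a product of two reflections. Corollary \ref{cor:Sigma1} gives a matrix $B_i=J^{-1}X_{g_i}$, which is non-scalar because $X_{g_i}$ is triangular. We have $(B,g_i)\in\Sigma_1$ whenever $B$ is similar to a non-zero multiple of $B_i$. By \eqref{eq:spinor}, we may rescale $B_1$ so that $\prod_i\det B_i=\det A$. Besides, $(U,\id)\in\Sigma_1$ for every unipotent $U\in\GL_2(\F)$, because $h(U,\id)$ is a $U_2$-isometry. Lemma \ref{lemma:GL2} and \eqref{eq:Sigma} now give the result, except if $j=1$ and $A$ is scalar.

In that case $\theta(g)=1$, so $g=\tau_x\tau_y$ with $Q(x)=Q(y)$. One of the vectors $z=x\pm y$ is non-isotropic, and for it $g=(\tau_x\tau_z)^2$. Let $B$ be the matrix attached as above to $\tau_x\tau_z$. As $B^{-1}$ is similar to a multiple of $B$, both $(B,\tau_x\tau_z)$ and $(B^{-1}A,\tau_x\tau_z)$ lie in $\Sigma_1$.
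\end{proof}

With Lemma \ref{lemma:adapted} and Corollary \ref{cor:sandwich}(a), this gives, for all $u\in\Omega(b)$:
\begin{equation}\label{eq:gauss}
\ell(u)\leq j+5,\qquad\text{and}\qquad\ell(u)\leq j+4\ \text{ if } j\geq4.
\end{equation}
The bound $j+4$ also holds if $j\geq2$ and $u$ has a symbol whose first component is split.

We call $u$ \textbf{transverse} if some totally isotropic plane $L$ is in duality with $uL$. For such elements one factor can be saved.

\begin{lemma}\label{lemma:bruhat}
If $u\in\Omega(b)$ is transverse, then $\ell(u)\leq j+4$, and $\ell(u)\leq j+3$ if $j\geq4$.
\end{lemma}

\begin{proof}
Complete $L$ into a frame. On $L\oplus W\oplus L'$, the map
$$u_0:(l,x,l')\mapsto(2l-J^{-1}l',\,x,\,Jl)$$
is a $U_2$-isometry that takes $L'$ to $L$. Hence $u_0N^-=N^+u_0$, and the frame is adapted to $u_0^{-1}u$. Let $(A,g)$ be the symbol of $u_0^{-1}u$, and choose $\lambda\in\F^*$ with $\lambda^2\neq1$. Lemma \ref{lemma:rank2} gives an isometry $c$ with symbol $(\lambda^{-1}A,g)$, such that $\ell(c)\leq j+1$, and $\ell(c)\leq j$ if $j\geq4$. Then
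$$u\in u_0N^-c\,N^+h(\lambda I_2,\id)=N^+u_0\,c\,N^+h(\lambda I_2,\id).$$
So $u$ is conjugate to $u_0cv$ for some $v\in N^+h(\lambda I_2,\id)$, and $\ell(v)\leq2$ by Lemma \ref{lemma:coset}.
\end{proof}

\subsection{End of the proof of Theorem \ref{theo:main}}

\begin{lemma}\label{lemma:nontransverse}
Let $u\in\SO(b)$ be non-transverse and different from $\pm\id$. Then $n$ is odd, and $u$ has a symbol whose first component is split.
\end{lemma}

\begin{proof}
Assume that $b(f,uf)=0$ for all isotropic $f$. On each totally isotropic plane, the form $(x,y)\mapsto b(x,uy)$ is then alternating and degenerate, hence zero. By (F2) and (F3), $uf$ is orthogonal to $f^\bot$ for all isotropic $f$, which contradicts (F4).

So we can take $f$, $K$ and $u'$ as in Lemma \ref{lemma:parity}. For isotropic $y\in K\smallsetminus\{0\}$, the above form is degenerate on $\Vect(f,y)$, which means that $b(y,u'y)=0$. By (F3), $u'+(u')^{-1}$ is scalar. Since $\det u'=-1$, the isometry $u'$ has the eigenvalue $-1$, and therefore $(u'+\id)^2=0$. Hence $(-1)^{n-2}=-1$, and $n$ is odd.

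There is an isotropic $y\in K\smallsetminus\{0\}$ with $u'y=-y$: take it in $\im(u'+\id)$, unless $u'=-\id$. Put $L:=\Vect(f,y)$ and $z:=uf-\lambda f$, so that $Q(z)=-2\lambda b(f,uf)$. Choose $\lambda\notin\{0,-1\}$ such that $H^2\bot\langle Q(z)\rangle$ is a subform of $b$. Then $z^\bot$ is non-degenerate, of Witt index at least $2$.

By (F3), some isotropic $f'\in z^\bot$ is not orthogonal to $L$. The line $L\cap(f')^\bot$ is not contained in $\Vect(z,f')$, whose only isotropic line is $\F f'$. By (F2) and (F3), some isotropic $y'\in\{z,f'\}^\bot$ is not orthogonal to that line. Then $\bigl(L,\Vect(f',y')\bigr)$ is a frame. In it, \eqref{eq:symbol} gives $Af=\lambda f$ and $Ay\in-y+\F f$, so $A$ is invertible and split.
\end{proof}

If $e=n-2$, then $n$ is even and $-\id\notin\Omega(b)$, so all the non-trivial elements of $\Omega(b)$ are transverse. By Lemma \ref{lemma:bruhat}, the width is at most $j+4$, and at most $j+3$ if $n\geq12$.

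If $e=n$, then by \eqref{eq:gauss} the width is at most $j+5$, and at most $j+4$ if $n\geq12$.

If $n$ is odd, the width is at most $j+5$. For $n\geq9$ we have $j\geq2$, and the width is at most $j+4$, by Lemma \ref{lemma:bruhat} for transverse elements and by Lemma \ref{lemma:nontransverse} for the others.

Together with \eqref{eq:lower}, this completes the proof of Theorem \ref{theo:main}.

\subsection{An exceptional form}

The passage to a symplectic space in the next proof is an instance of the middle convolution of Katz, in the form given by Dettweiler and Reiter \cite{DettweilerReiter}.

\begin{prop}\label{prop:example}
If $b$ is a real form of signature $(4,2)$, then $\ell(-\id)=\wid(b)=6$.
\end{prop}

\begin{proof}
By Theorem \ref{theo:main} and Proposition \ref{prop:involution}, it suffices to rule out a factorization $-\id=u_1\cdots u_5$ into non-trivial $U_2$-isometries. Write $u_i=\rho(Y_i,D_i)$ with $D_i\in\GL_2(\R)$ alternating. By \eqref{eq:product}, $-\id=\rho(Y,X)$, where $X\in\GL_{10}(\R)$ is block upper-triangular with diagonal blocks $D_i$. Since $YX^{-1}Y^\star=2\id$, the matrix $P:=\frac12X^{-1}(X+X^T)$ is idempotent of rank $6$. So $C:=X-X^T=2X(I-P)$ has rank $4$ and satisfies $CX^{-1}C=2C$.

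Write $C=Z^\star Z$, where $Z=\begin{bmatrix}Z_1&\cdots&Z_5\end{bmatrix}$ maps $\R^{10}$ onto a $4$-dimensional symplectic space $S$, and $Z^\star$ is defined from the symplectic form. Then $ZX^{-1}Z^\star=2\id$ and $Z_i^\star Z_i=2D_i$. So $\sigma_i:=\id-Z_iD_i^{-1}Z_i^\star$ acts as $-\id$ on a non-degenerate plane and as $\id$ on its orthogonal. The computation behind \eqref{eq:product} gives $\sigma_1\cdots\sigma_5=\id-ZX^{-1}Z^\star=-\id$.

The $\sigma_i$ lie in the $5$-dimensional space $\mathcal E$ of traceless selfadjoint endomorphisms of $S$. On $\mathcal E$, the identity $\sigma^2=Q_0(\sigma)\id$ defines a non-degenerate isotropic quadratic form $Q_0$, and conjugation by $\sigma_i$ acts as $-\tau_{\sigma_i}$. Hence $\tau_{\sigma_1}\cdots\tau_{\sigma_5}=-\id_{\mathcal E}$. By \eqref{eq:product}, this product is $\rho(Y',X')$ with $Y'=\begin{bmatrix}\sigma_1&\cdots&\sigma_5\end{bmatrix}$ and $X'$ triangular. It follows that $Y'$ is bijective and that $(Y')^\star Y'=2X'$. This Gram matrix is symmetric and triangular, with diagonal entries $Q_0(\sigma_i)=1$. So $Q_0$ is positive definite, a contradiction.
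\end{proof}

\section{Finite fields}\label{section:finite}

We finish by proving Theorem \ref{theo:finite}. Its first statement is \eqref{eq:lower}. Let $\F=\F_q$ with $q$ odd. Then $n\leq2\nu+2\leq2m+4$.

If $m\leq4$, then $n\leq12$. By (F1), the upper bounds of Theorem \ref{theo:main} for $n\leq12$ amount to a single first-order sentence in the language of fields. This sentence holds in all infinite fields of characteristic other than $2$. By the compactness theorem, it holds in $\F_q$ for all odd $q\geq q_0$, for some $q_0$. We may take $q_0\geq100$.

For $q\geq q_0$ and $m\geq6$ we use induction on $m$. Put $d:=\lfloor(m+2)/6\rfloor$. Then
$$2\leq2d\leq\lceil m/3\rceil,\qquad m-2d\geq4,\qquad n\leq12d+8.$$
Let $u\in\Omega(b)$. By Lemma \ref{lemma:scalar}, $u$ has a symbol $(\lambda I_{2d},g)$ with $g\in\Omega(W)$. The difference $e-2m$ is at most $4$, and it is the same for $V$ and for $W$. So $k:=\lceil e/m\rceil+2$ is also the same for both spaces. By induction, $g=v_1g_0v_2$ with $\ell(v_i)\leq2$ and $\ell(g_0)\leq k-4$.

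For $\zeta\in\F_{q^d}^*$, let $G_1$ be a matrix over $\F_q$ of the multiplication by $\zeta$ on $(\F_{q^d})^2$, and put $G_2:=\lambda G_1^{-1}$. Both matrices are doubled. Each $G_i$ is admissible for $v_i$, unless $\zeta$ is an eigenvalue of $v_1$, or $\lambda/\zeta$ is an eigenvalue of $v_2$, or $\zeta^{1+q^s}\in\{1,\lambda^2\}$ for some integer $s$ with $0\leq s\leq d/2$. This excludes at most
$$24d+16+(d+2)(q^{d/2}+1)$$
values of $\zeta$, which is less than $q^d-1$ since $q\geq100$. For any other $\zeta$, the Sandwich lemma with $c=h(I,g_0)$ gives $\ell(u)\leq k$. This proves Theorem \ref{theo:finite}.

\end{document}
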